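# Smooth mean field games with additive common noise need not have a strong equilibrium

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a mean field game with quadratic control cost, constant nondegenerate idiosyncratic and common noise, and a bounded $C^\infty$ terminal cost, which has no equilibrium adapted to the common noise. Its stochastic Hamilton–Jacobi–Bellman/Fokker–Planck system therefore has no solution in the Brownian filtration. This holds in every dimension, for any given horizon and noise intensities, and for an open set of initial laws. An equilibrium can exist only if the public information jumps at the middle of the horizon. One public coin toss at that instant suffices.

## 1. Introduction

### The problem

Fix $T,\nu,\beta>0$. The state space is $\mathbb R^d$ or $\mathbb T^d$, where $\mathbb T=\mathbb R/2\pi\mathbb Z$. A *public filtration* $\mathbb F=(\mathcal F_t)$ satisfies the usual conditions and carries a $d$-dimensional $\mathbb F$-Brownian motion $W$.

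A player has an initial state $X_0\sim\mu_{\rm in}$ and a Brownian motion $B$, independent of each other and of $\mathcal F_T$. The player chooses a square-integrable control $\alpha$, progressively measurable for the filtration generated by $\mathbb F$, $X_0$ and $B$. The state and the cost are

$$
dX_t=\alpha_t\,dt+\sqrt{2\nu}\,dB_t+\beta\,dW_t,\qquad 
\mathbb E\Big[\frac12\int_0^T|\alpha_t|^2dt+G(X_T,\mu)\Big].
\tag{1.1}
$$

An *$\mathbb F$-equilibrium* is an $\mathcal F_T$-measurable random measure $\mu$, together with an optimal control, such that $\mu=\operatorname{Law}(X_T\mid\mathcal F_T)$. It is *strong* if $\mathbb F$ is the augmented filtration of $W$. Strong equilibria are described by the system

$$
\begin{aligned}
du&=\big[-(\nu+\tfrac{\beta^2}2)\Delta u+\tfrac12|Du|^2-\beta\operatorname{div}U\big]dt+U\cdot dW,& u_T&=G(\cdot,m_T),\\
dm&=\big[(\nu+\tfrac{\beta^2}2)\Delta m+\operatorname{div}(m\,Du)\big]dt-\beta\,Dm\cdot dW,& m_0&=\mu_{\rm in}.
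\end{aligned}
\tag{1.2}
$$

Liao and Lü [15] study systems of this form in the filtration of $W$, with the coupling placed in the Hamiltonian. Without any monotonicity assumption, they show that a solution is stably determined by its initial and terminal data. This leaves the other half of well-posedness: **without monotonicity, is there a solution at all?** For $\beta=0$ the answer is yes, by Schauder's theorem.

### Previous results

Carmona, Delarue and Lacker [4] proved in great generality that *weak* equilibria exist. These may use a public filtration larger than that of $W$. They describe the limits of approximate $N$-player equilibria [12, 13].

Strong equilibria are known to exist for short horizons and under structural assumptions:

- monotonicity [1, 2, 3, 4];
- translation invariance [14];
- submodularity [6, 7];
- linear-quadratic structure [5, 8].

Tangpi and Wang [16] obtain them in a different model, where one conditions only on the current value of the common noise.

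There is a nonexistence example in [4, §5]. Its common-noise volatility is a merely continuous function of the population mean, so that the mean solves an SDE with no strong solution. That obstruction comes from the state equation and disappears for Lipschitz coefficients.

To my knowledge, neither a general existence theorem nor a counterexample was known for regular data or for additive Brownian noise. In the words of [7], "under lack of uniqueness, existence of strong solutions remains mainly an open question."

### The result

Call $G$ *smooth* if $G$ and its linear functional derivatives $\frac{\delta^nG}{\delta m^n}(x,m,y_1,\dots,y_n)$ of all orders have bounded continuous derivatives of all orders in $(x,y_1,\dots,y_n)$.

**Theorem.** *Let $d\ge1$ and $T,\nu,\beta>0$. There exist a smooth $G$ and a nonempty weakly open set $\mathcal U$ of probability measures such that the following hold for every $\mu_{\rm in}\in\mathcal U$.*

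**(a)** *If an $\mathbb F$-equilibrium exists, then $\mathcal F_{T/2}\neq\mathcal F_{(T/2)-}$. The equilibrium control has a càdlàg version, which jumps at $T/2$ with positive probability. In particular, there is no strong equilibrium, and (1.2) has no $W$-adapted solution with bounded $Du$.*

**(b)** *An equilibrium exists if $\mathbb F$ is generated by $W$ and one independent fair coin revealed at time $T/2$.*

**(c)** *Consider the $N$-player games with i.i.d. initial states of law $\mu_{\rm in}$, and any open-loop $\epsilon_N$-Nash equilibria with $\epsilon_N\to0$. No subsequence of the terminal empirical measures converges in probability to a function of $W$.*

By (a), existence is not restored by additional public Brownian motions, by a public lottery at the start, or by tossing the coin at any other deterministic time. The cost $G$ is specially constructed. I do not claim that nonexistence persists under perturbations of $G$, or that it occurs for the particular couplings of [15].

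### Idea of the proof

Use the time interval $[-1,1]$, and write $a_t=\mathbb E[a\mid\mathcal F_t]$. We choose $G$ so that the equilibrium condition is a perturbation of the following problem for a random vector $a\in\mathbb R^2=\mathbb C$:

$$
\int_{-1}^0|t|\,a_t\,dt+\int_0^1t\,(a-a_t)\,dt+\Pi(a)=f(\Lambda)e^{i\beta W_1},\qquad 
\Lambda=\int_{-1}^0\mathbb E\big[h_*-|a|^2\,\big|\,\mathcal F_t\big]dt .
$$

Here $h_*>0$ is small, $\Pi$ is monotone and vanishes near $0$, and $f\ge0$ is positive exactly on $(0,\infty)$.

The linear operator on the left multiplies the martingale increment $da_t$ by $t^2/2$. Its kernel therefore consists of jumps at time $0$. If $\Lambda\le0$ and the filtration allows no such jump, then $a=0$, which gives $\Lambda>0$. If $\Lambda>0$, however small, the forcing resonates with the increments near time $0$. This makes $a$ of order one, which pushes $\Lambda$ below zero.

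The degeneracy at time $0$ has to survive the nonlinearity exactly. We arrange this with the Hopf–Cole transformation.

A forcing that switches on when the solution is small recalls Kakutani's fixed-point-free map [11]. The need for public randomization has a discrete-time precedent in Harris, Reny and Robson [10]. For the Hopf–Cole transformation in mean field games, see [9].

## 2. Preliminaries

Rescaling time and cost only changes $\nu$ and $\beta$. We therefore work on $[-1,1]$, with $W_{-1}=0$. **From now on the middle time is $0$.**

It suffices to treat the state space $\mathbb T$. In general we let $G$ depend only on the first coordinate modulo $2\pi$ and on its law. The other coordinates of an optimal control then vanish.

Write $\mathbb E_t=\mathbb E[\cdot\mid\mathcal F_t]$, $m(\zeta)=\int\zeta\,dm$, $\hat m(j)=m(e^{ijx})$ and $P_t=e^{t\nu\partial_x^2}$. The average over $\mathbb T$ is $\langle\cdot\rangle$. Primes denote $x$-derivatives and dots denote $t$-derivatives. Martingales are taken càdlàg.

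The proof has three parameters, chosen in this order: $L\ge1$ large, $h_*\in(0,1/16]$ small, and $\varepsilon>0$ small. The constants $c,C>0$, and those implicit in $O(\cdot)$, depend only on $\nu$ and $\beta$. For explicit smooth functions of $(t,x)$ and of parameters, $O(\cdot)$ also bounds derivatives of any fixed order.

**Lemma 1.** *Let $g$ be $\mathcal F_1$-measurable with $\|g\|_{H^6}\le\gamma$, where $\gamma$ is a sufficiently small constant. The equation*

$$
u_t=\mathbb E_t\Big[P_{1-t}g-\frac12\int_t^1P_{s-t}(u_s')^2ds\Big]
\tag{2.1}
$$

*has a unique adapted solution with bounded gradient. It satisfies $\|u_t\|_{H^6}\le2\gamma$ and depends continuously on $g$. The process $u_t+\int_{-1}^t(\nu u_s''-\frac12(u_s')^2)ds$ is an $H^4$-valued martingale. For every control, with $\tilde X=X-\beta W$,*

$$
\mathbb E\Big[\frac12\int_{-1}^1\alpha_t^2dt+g(\tilde X_1)\Big]
=\mathbb E\,u_{-1}(\tilde X_{-1})+\frac12\mathbb E\int_{-1}^1|\alpha_t+u_t'(\tilde X_t)|^2dt .
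\tag{2.2}
$$

*Proof.* The space $H^5$ is an algebra, and $\|P_t\|_{H^5\to H^6}\le Ct^{-1/2}$. Hence (2.1) is a contraction on the adapted processes bounded by $2\gamma$ in $H^6$. Uniqueness among solutions with bounded gradient follows, in any dimension, from $\|DP_t\|_{L^\infty\to L^\infty}\le Ct^{-1/2}$ and the singular Gronwall inequality. The martingale property follows from (2.1).

For (2.2), apply the product rule to each Fourier term of $u_t(\tilde X_t)$. The martingale part of $u$ is independent of $B$, so their bracket vanishes. Take expectations and sum the series, as the $H^6$ bound permits. This gives

$$
\mathbb Eg(\tilde X_1)-\mathbb Eu_{-1}(\tilde X_{-1})=\mathbb E\int_{-1}^1\big(\alpha_tu_t'+\tfrac12(u_t')^2\big)(\tilde X_t)\,dt .\qquad\square
$$

The unique optimal control is thus $\alpha_t=-u_t'(\tilde X_t)$. The conditional law $m_t$ of the optimal $\tilde X_t$ given $\mathcal F_1$ is adapted, and it solves, pathwise,

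$$
\frac d{dt}m_t(\zeta)=m_t(\nu\zeta''-u_t'\zeta'),\qquad m_{-1}=\mu_{\rm in}.
\tag{2.3}
$$

Equilibrium means that $g(x)=G(x+\beta W_1,\mu)$, where $\mu$ is $m_1$ translated by $\beta W_1$. With this condition, (2.1) and (2.3) are the system (1.2) in the frame moving with $\beta W$. As in [3], this is how (1.2) is interpreted.

We take $\mathcal U$ to be the open 1-Wasserstein ball of radius $\varepsilon^3$ around $(1+2\varepsilon\cos x)\,dx/2\pi$.

## 3. The terminal cost

### Explicit solutions

Let $\varphi_j(t,x)=e^{\nu j^2t}\cos jx$. For

$$p=(a,y,h,\theta)\in\mathcal Q:=[-2,2]^2\times[-1,1]^2\times[-9,9]\times\mathbb T,$$

define

$$
\bar\varphi^p=\sum_{n=1}^2\big(a_n\varphi_{2n}+(a_n+y_n)\varphi_{2n+1}\big)+h\varphi_6,\qquad \varphi^p(t,x)=\bar\varphi^p(t,x-\theta),
$$

$$
w^p=1-\frac{\varepsilon^2}{2\nu}\varphi^p,\qquad v^p=-\frac{2\nu}{\varepsilon^2}\log w^p=\varphi^p+O(\varepsilon^2).
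$$

Since $w^p$ solves the backward heat equation,

$$
\dot v^p+\nu (v^p)''-\tfrac12\varepsilon^2\big((v^p)'\big)^2=0.
\tag{3.1}
$$

Define $S_t$ on trigonometric polynomials by $S_te^{ijx}=e^{\nu j^2t}e^{ijx}$. Put $\psi(t)=(S_te^{ijx})_{j=1}^6$, a function with values in $\mathbb C^6$, and

$$
\psi^p(t)=\frac{S_t\big(w^p(0)\,\psi(0)\big)}{w^p(t)},\qquad 
\gamma^p(t)=\frac{S_t\big(\psi'(0)\,(\varphi^p)'(0)\big)}{w^p(t)} .
$$

The arguments displayed here are times. Each of these functions is a solution of the backward heat equation divided by $w^p$, so each solves

$$
\dot\zeta+\nu\zeta''-\varepsilon^2(v^p)'\zeta'=0.
\tag{3.2}
$$

Moreover $\psi^p=\psi+O(\varepsilon^2)$, $\psi^p(0)=\psi(0)$ and $\gamma^p(0)=\psi'(0)(v^p)'(0)$. Set

$$
Z(p,m)=\varepsilon^{-2}m(\psi^p(1)),\qquad V(p,m)=m(\gamma^p(1)).
$$

If the population uses the feedback $-\varepsilon^2(v^p)'$ on $[0,1]$, these functions of $m_1$ recover $\varepsilon^{-2}m_0(\psi(0))$ and $m_0(\gamma^p(0))$ exactly.

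### A priori bounds

Fix a constant $C_0$ that bounds $\sup_p\|v^p(1)\|_{H^6}$ for all small $\varepsilon$. Suppose that $\|g\|_{H^6}\le C_0\varepsilon^2$ and $\mu_{\rm in}\in\mathcal U$. Duhamel's formula for (2.3) gives

$$m_t(\zeta)=\mu_{\rm in}(P_{t+1}\zeta)+O(\varepsilon^2\|\zeta'\|_\infty).$$

Hence there is a constant $M$ such that $m_1$ belongs to the translation-invariant set

$$
\mathcal K=\big\{m:\ \tfrac12e^{-2\nu}\varepsilon\le|\hat m(1)|\le2\varepsilon,\quad |\hat m(j)|\le M\varepsilon^2\ \ (2\le j\le12)\big\}.
$$

We can also write $m_t=\langle\cdot\rangle+\varepsilon n_t$, where

$$
|n_t(\zeta)|\le C\|\zeta\|_{C^1},\qquad |n_t(\zeta)-n_s(\zeta)|\le C|t-s|\,\|\zeta\|_{C^3}.
\tag{3.3}
$$

The second bound follows from the first and (2.3). Let $\mathcal O\supset\mathcal K$ be the open set obtained by relaxing each bound in $\mathcal K$ by a factor of $2$ and making it strict.

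### Translation-invariant statistics

For $z\in\mathbb C^6$ with $z_1\ne0$, put $\Theta(z)=\arg z_1$ and $z_j^\circ=\operatorname{Re}(z_je^{-ij\Theta(z)})$. Define

$$
\Phi_n(z)=\frac{2z^\circ_{2n+1}}{(2n+1)^2}-\frac{2z^\circ_{2n}}{(2n)^2}\quad(n=1,2),\qquad \Psi(z)=-\frac{z_6^\circ}{18}.
$$

Let $\Phi^0$ and $\Psi^0$ be the real-linear maps obtained by replacing $\Theta(z)$ with $0$. Where $|z_1|\ge c/\varepsilon$ and $|z_2|,\dots,|z_6|\le C$, we have

$$
|D\Theta|+|D^2\Phi|+|D^3\Phi|\le C\varepsilon,\qquad D\Phi=\Phi^0+O(\varepsilon+|\Theta|),
\tag{3.4}
$$

and the same bounds hold for $\Psi$. Direct calculation gives

$$
\Phi^0\langle\psi'(\bar\varphi^p)'\rangle(t)=k(t)a+l(t)y,\qquad \Psi^0\langle\psi'(\bar\varphi^p)'\rangle(t)=-e^{72\nu t}h .
\tag{3.5}
$$

Here $k$ and $l$ are the diagonal matrices with entries

$$l_n(t)=e^{2\nu(2n+1)^2t},\qquad k_n(t)=l_n(t)-e^{2\nu(2n)^2t}.$$

Thus $l(0)=I$, and $c\le k_n(t)/t\le C$ for $0<|t|\le1$. In particular, $k$ changes sign at $0$.

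### Definition of $G$

Choose a smooth nondecreasing surjection $\Pi:(-2,2)\to\mathbb R$ that vanishes on $[-1,1]$, and apply it to vectors coordinatewise. Let

$$\sigma(\lambda)=\varepsilon e^{-1/\lambda}\mathbf 1_{\lambda>0},\qquad f=\sigma^3 .$$

The first derivative of $f$ is bounded by $C\varepsilon\sigma^2$, and the second by $C\varepsilon^3$.

Identify $\mathbb R^2$ with $\mathbb C$, keeping the real scalar product. With $Z=Z(p,m)$ and $V=V(p,m)$, consider the system

$$
\theta=\Theta(Z),\qquad D\Phi(Z)V=0,\qquad h=h_*-|a|^2,\qquad \Phi(Z)+\Pi(a)=f(\Psi(Z))\,e^{i\theta}.
\tag{3.6}
$$

Translating $m$ and $\theta$ by the same amount $b$ multiplies $Z_j$ and $V_j$ by $e^{ijb}$. The system is therefore translation invariant, except for the last factor $e^{i\theta}$.

**Lemma 2.** *For $m\in\mathcal O$, system (3.6) has a unique solution $p(m)\in\mathcal Q$ with $a\in(-2,2)^2$. It depends smoothly on $m$, and $|y|\le C\varepsilon$.*

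*Proof.* Up to $O(\varepsilon^2)$, the functions $\varepsilon^{-2}(\psi^p(1)-\psi(1))$ and $\gamma^p(1)$ are trigonometric polynomials of degree at most $12$ with bounded coefficients. Their integrals against $m$ thus differ from their averages by $O(\varepsilon)$. By (3.2), $\frac d{dt}\langle\psi^p\rangle=\varepsilon^2\langle(v^p)'(\psi^p)'\rangle$. Therefore

$$
Z=\varepsilon^{-2}m(\psi(1))+\int_0^1\langle\psi'(\varphi^p)'\rangle dt+O(\varepsilon),\qquad V=\langle\psi'(\varphi^p)'\rangle(0)+O(\varepsilon).
$$

All remainders in this proof are estimated in $C^1$ with respect to the unknowns.

Translate so that $\hat m(1)>0$. This only rotates the last factor in (3.6). Since $\varphi^p$ has no first Fourier mode, $\Theta(Z)=O(\varepsilon^2)$. The first equation is then a contraction in $\theta$, and it gives $\theta(a,y,h)=O(\varepsilon^2)$.

Substitute this value and $h=h_*-|a|^2$. By (3.4) and (3.5), the second equation reads $y=O(\varepsilon)$. It is a contraction in $y$, and it gives $y(a)=O(\varepsilon)$. The last equation becomes

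$$
\Pi(a)+K_+a=\text{const}+O(\varepsilon),\qquad K_+=\int_0^1k(t)\,dt\ge cI .
$$

The left side is a diffeomorphism from $(-2,2)^2$ onto $\mathbb R^2$ with a $C$-Lipschitz inverse. A third contraction determines $a$.

These eliminations also show that the Jacobian of the system is invertible. The system is smooth in $(p,m)$ for $m\in H^{-s}$, for every $s\ge1$. The implicit function theorem gives smoothness in each of these spaces. $\square$

Let $\chi(m)\in[0,1]$ be a smooth function of $\hat m(1),\dots,\hat m(12)$ that equals $1$ on $\mathcal K$ and has support in $\mathcal O$. Define

$$
\boxed{\,G(x,m)=\varepsilon^2\,\chi(m)\,v^{p(m)}(1,x).\,}
$$

The $m$-derivatives of $G$ are continuous multilinear forms on every $H^{-s}$, so they have $C^\infty$ kernels. They are bounded because the set of probability measures on $\mathbb T$ is compact in $H^{-s}$ for $s\ge1$. Hence $G$ is smooth.

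Since $\|G(\cdot,m)\|_{H^6}\le C_0\varepsilon^2$, every equilibrium has $\mu\in\mathcal K$, where $\chi=1$. Consequently, in the moving frame, equilibria correspond exactly to the $\mathcal F_1$-measurable $p$ with the following property. If $(u,m)$ solves (2.1) and (2.3) with $g=\varepsilon^2v^p(1)$, then $Z=Z(p,m_1)$ and $V=V(p,m_1)$ satisfy

$$
\theta=\Theta(Z),\quad D\Phi(Z)V=0,\quad h=h_*-|a|^2,\quad \Phi(Z)+\Pi(a)=f(\Psi(Z))\,e^{i(\theta+\beta W_1)} .
\tag{E}
$$

## 4. Expansions

For now, let $p$ be any $\mathcal F_1$-measurable element of $\mathcal Q$. Let $(u,m)$ correspond to $g=\varepsilon^2v^p(1)$. Put

$$
v_t=\varepsilon^{-2}u_t,\qquad z_t=\varepsilon^{-2}m_t(\psi(t)),\qquad V_t=m_t(\psi'(t)v_t')=-\dot z_t .
$$

From here on, a subscript on $z$ or $V$ is a time. For any solution $\zeta^p$ of (3.2), equation (2.3) gives the pathwise identity

$$
\mathcal D(\zeta):=\varepsilon^{-2}\big[m_1(\zeta^p(1))-m_0(\zeta^p(0))\big]=\int_0^1m_t\big((\zeta^p)'(t)\,(v^p(t)-v_t)'\big)dt .
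\tag{4.1}
$$

In particular, $Z-z_0=\mathcal D(\psi)$.

We have $z_{-1}=(e^{-\nu}/\varepsilon,0,\dots,0)+O(\varepsilon)$. All the $z_t$, and also $Z$, lie in a ball of radius $C$ around this point. On that ball (3.4) holds, and $|\Theta|\le C_1\varepsilon$ for a constant $C_1$.

Assume from now on that $|\theta|\le C_1\varepsilon$, as is the case under (E). Write $\theta=\varepsilon\vartheta$, and **use $(a,y,h,\vartheta)$ as the coordinates of $p$**. They range over a fixed box in $\mathbb R^6$. In these coordinates $v^p=\bar\varphi^p+O(\varepsilon)$.

Let $p_t=(a_t,y_t,h_t,\vartheta_t)=\mathbb E_tp$. Since $\bar\varphi^p$ is linear in $p$, equation (2.1) gives

$$
v_t=\bar\varphi^{p_t}(t)+\varepsilon v_t^\sharp,\qquad\|v_t^\sharp\|_{H^6}\le C.
\tag{4.2}
$$

Define

$$
R_t=\Phi(z_t),\qquad \Lambda_t=\Psi(z_t),\qquad Y_t=D\Phi(z_t)V_t,\qquad H_t=-e^{-72\nu t}D\Psi(z_t)V_t .
$$

Then $\dot R=-Y$ and $\dot\Lambda=e^{72\nu t}H$. By (3.3)–(3.5),

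$$
R_{-1},\ \Lambda_{-1}=O(\varepsilon),\qquad Y_t=k(t)a_t+l(t)y_t+O(\varepsilon),\qquad H_t=h_t+O(\varepsilon).
\tag{4.3}
$$

**Until the end of Section 7 we assume (E).** In particular, $|y|\le C\varepsilon$.

**Lemma 3.** *Up to martingales, $dH_t=O(\varepsilon)\,dt$ and $dY_t=(\dot k(t)a_t+\varepsilon r_t)\,dt$, where $r$ is adapted and $|r_t|\le C$. There is a deterministic nondecreasing function $\omega$, of total variation at most $C$, such that*

$$
\mathbb E|a_t-a_s|^2+\mathbb E|r_t-r_s|^2\le\omega(t)-\omega(s)\qquad(s\le t).
\tag{4.4}
$$

*Proof.* The drift of $v$ is $-\nu v''+\frac12\varepsilon^2(v')^2$. By the product rule and (2.3), the drift of $V_t$ is

$$Q_t=m_t\big(\psi''\,[2\nu v_t''-\varepsilon^2(v_t')^2]\big).$$

So the drift of $Y$ is $D\Phi(z_t)Q_t-D^2\Phi(z_t)(V_t,V_t)$. Insert (3.3), (3.4) and (4.2). The leading part of $Q_t$ is

$$2\nu\langle\psi''(\bar\varphi^q)''\rangle=\partial_t\langle\psi'(\bar\varphi^q)'\rangle\qquad\text{at }q=p_t .$$

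By (3.5), the drift of $Y$ is therefore $\dot ka_t+\dot ly_t+O(\varepsilon)$. Likewise, the drift of $e^{72\nu t}H_t$ is $72\nu e^{72\nu t}h_t+O(\varepsilon)$. This proves both drift formulas.

The remainder $r_t$ is a sum of bounded multilinear expressions in three kinds of factors:

- the processes $p_t$, $y_t/\varepsilon$ and $v_t^\sharp$, each of which is a bounded martingale plus a $C$-Lipschitz process (the last one in $H^4$);
- smooth functions of $t$, and the $C$-Lipschitz processes $\varepsilon^{-1}(D\Phi(z_t)-\Phi^0)$ and $\varepsilon^{-1}D^2\Phi(z_t)$;
- the functional $n_t$.

The functional $n_t$ acts on functions $\zeta_t$ that involve at most two derivatives of $v_t$. By (3.3),

$$|n_t(\zeta_t)-n_s(\zeta_s)|\le C|t-s|\,\|\zeta_t\|_{C^3}+C\|\zeta_t-\zeta_s\|_{C^1}.$$

Since $H^6\subset C^5$ and $H^4\subset C^3$, the increments of $r$ are bounded by $C|t-s|$ plus $C$ times the increments of the three martingale parts. Take $\omega(t)$ to be a large multiple of the sum of $t$ and the second moments of those martingales at time $t$. $\square$

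## 5. Eliminating the times after $0$

For a bounded random vector $\Gamma$, put

$$
\mathcal E(\Gamma)=\int_0^1t\,\mathbb E_0|\Gamma-\mathbb E_t\Gamma|^2dt .
$$

Let $\mathcal E=\mathcal E(p)$ and $\eta=e^{i(\Theta(z_0)+\beta W_1)}$.

**Lemma 4.** *We have $|Y_0|\le C\varepsilon\mathcal E^{1/2}$. For every $\mathcal F_0$-measurable $b$ with $|b|\le1$,*

$$
c\,\mathcal E+R_0\cdot(a_0-b)\le f(\Lambda_0)\,\mathbb E_0[\eta\cdot(a-b)]+C\varepsilon\,\sigma(\Lambda_0)^4 .
\tag{5.1}
$$

*Proof.* **Step 1: two elementary bounds.** Let $d_t=|p-p_t|^2+\mathbb E_t|p-p_t|^2$. Let $A_t$ be any adapted matrix process bounded by $C$. Then

$$
\mathbb E_0\Big(\int_0^1d_t\,dt\Big)^2\le C\mathcal E,\qquad \mathbb E_0\Big|\int_0^1A_t(p-p_t)\,dt\Big|^2\le C\mathcal E .
\tag{5.2}
$$

The first bound follows from $(\int_0^1d_t\,dt)^2\le2\|d\|_\infty\int_0^1t\,d_t\,dt$. For the second, expand the square and use, for $t<s$,

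$$\mathbb E_0[A_t(p-p_t)\cdot A_s(p-p_s)]=\mathbb E_0[A_t(p-p_s)\cdot A_s(p-p_s)].$$

**Step 2: the value function.** Let $\rho_t=v_t-\mathbb E_tv^p(t)$. Subtracting the mild form of (3.1) from (2.1) gives

$$
\rho_t=\frac{\varepsilon^2}2\,\mathbb E_t\int_t^1P_{s-t}\Big[\operatorname{Var}_s\big((v^p)'(s)\big)-\rho_s'\,\big(v_s+\mathbb E_sv^p(s)\big)'\Big]ds ,
$$

where $\operatorname{Var}_s$ is the variance conditional on $\mathcal F_s$. The variance term has $H^2$ norm at most $C\,\mathbb E_s|p-p_s|^2$. Hence $\|\rho_t\|_{H^2}\le C\varepsilon^2$ and, for $t\ge0$,

$$
\mathbb E_0\|\rho_t\|_{H^2}\le C\varepsilon^2\int_t^1\Big(\mathbb E_0|p-p_s|^2+(s-t)^{-1/2}\,\mathbb E_0\|\rho_s\|_{H^2}\Big)ds .
$$

We use this inequality twice: once integrated over $t\in[0,1]$, and once with a supremum over $t$, together with (5.2). In both cases the last term can be absorbed. With $\bar\rho=\int_0^1\|\rho_t\|_{H^2}dt$, we obtain

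$$
\mathbb E_0\bar\rho\le C\varepsilon^2\mathcal E,\qquad \mathbb E_0\bar\rho^2\le C\varepsilon^4\mathcal E,\qquad \|\rho_0\|_{H^2}\le C\varepsilon^2\mathcal E^{1/2}.
\tag{5.3}
$$

**Step 3: the errors $\mathcal D(\zeta)$.** For an $\mathcal F_t$-measurable function $I_t(q,\tilde q)$ of two parameters, write

$$[I]_t=I_t(p,p)-\mathbb E_t[I_t(q,p)]\big|_{q=p}.$$

If $\|I_t\|_{C^2}\le C$, Taylor expansion at $(p_t,p_t)$ gives

$$
[I]_t=A_t(p-p_t)+O(d_t),\qquad A_t=\partial_{\tilde q}I_t(p_t,p_t).
\tag{5.4}
$$

With $I_t(q,\tilde q)=m_t\big((\zeta^q)'(t)\,(v^{\tilde q})'(t)\big)$, identity (4.1) reads

$$
\mathcal D(\zeta)=\int_0^1[I]_t\,dt+O(\bar\rho).
\tag{5.5}
$$

By (5.2)–(5.4), $\mathbb E_0|\mathcal D(\zeta)|^2\le C\mathcal E$ for the families $\psi^q$ and $\gamma^q$.

For the first component of $\psi^q$ we have $\|I_t\|_{C^2}\le C\varepsilon$, because $\bar\varphi^{\tilde q}$ has no first Fourier mode. For that component the bound improves to $C\varepsilon^2\mathcal E$. Since $\varepsilon\vartheta=\Theta(Z)$, it follows that

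$$
\mathbb E_0|Z-z_0|^2\le C\mathcal E,\qquad \mathbb E_0|\vartheta-\Theta(z_0)/\varepsilon|^2\le C\varepsilon^2\mathcal E .
\tag{5.6}
$$

Define the $\mathcal F_0$-measurable function

$$J(q)=D\Phi(z_0)\,m_0\big(\psi'(0)(v^q)'(0)\big).$$

By (3.5), $J(q)$ equals the $y$-component of $q$ plus a remainder that is $O(\varepsilon)$ in $C^2$. We also have $V=m_0(\gamma^p(0))+\varepsilon^2\mathcal D(\gamma)$. The constraint $D\Phi(Z)V=0$ and (3.4) therefore give $|J(p)|\le C\varepsilon|Z-z_0|+C\varepsilon^2|\mathcal D(\gamma)|$. Thus

$$
\mathbb E_0|J(p)|^2\le C\varepsilon^2\mathcal E .
\tag{5.7}
$$

Since $Y_0=\mathbb E_0J(p)+O(\|\rho_0\|_{H^2})$, the bound on $Y_0$ follows.

Conditional expectation minimizes mean square error, so $\mathcal E(\cdot)$ has two properties:

- $\mathcal E(\Gamma)\le\mathbb E_0|\Gamma-\Gamma^0|^2$ whenever $\Gamma^0$ is $\mathcal F_0$-measurable;
- $\mathcal E(F(\Gamma))\le\operatorname{Lip}(F)^2\,\mathcal E(\Gamma)$ for every $\mathcal F_0$-measurable function $F$.

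Apply these to $\vartheta$, to $y=J(p)-(J(p)-y)$, and to $h=h_*-|a|^2$. By (5.6) and (5.7),

$$
\mathcal E(\vartheta)+\mathcal E(y)\le C\varepsilon^2\mathcal E,\qquad \mathcal E(h)\le C\mathcal E(a),\qquad\text{and hence}\quad \mathcal E\le C\mathcal E(a).
\tag{5.8}
$$

**Step 4: coercivity.** Take $\zeta^q=D\Phi(z_0)\psi^q$. By (3.4),

$$\Phi(Z)-R_0=\mathcal D(\zeta)+O(\varepsilon|Z-z_0|^2).$$

Let $\tilde a$ and $\tilde y$ denote the first two components of $\tilde q$. By (3.3)–(3.5), the function $I_t(q,\tilde q)-k(t)\tilde a-l(t)\tilde y$ is $C\varepsilon$-Lipschitz in $t$, with values in $C^2$. Also, $I_0(q,\tilde q)=J(\tilde q)$ exactly. Therefore

$$
I_t(q,\tilde q)=k(t)\tilde a+J(\tilde q)+(l(t)-l(0))\tilde y+\varepsilon t\,I^\sharp_t(q,\tilde q),\qquad\|I_t^\sharp\|_{C^2}\le C .
$$

Insert this into (5.5), multiply by $a-b$, and apply $\mathbb E_0$. Against a term with zero $\mathcal F_t$-conditional mean, $a-b$ may be replaced by $a-a_t$. The four terms contribute as follows.

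1. The first gives $\int_0^1\mathbb E_0[(a-a_t)\cdot k(t)(a-a_t)]\,dt\ge c\,\mathcal E(a)$.
2. The second gives $\mathbb E_0[J(p)\cdot\int_0^1(a-a_t)\,dt]=O(\varepsilon\mathcal E)$, by (5.2) and (5.7).
3. The third gives $O(\mathcal E(a)^{1/2}\mathcal E(y)^{1/2})=O(\varepsilon\mathcal E)$, since $l(t)-l(0)=O(t)$.
4. The fourth gives $O(\varepsilon\mathcal E)$, by (5.4).

The remainders $\bar\rho$ and $\varepsilon|Z-z_0|^2$ also contribute $O(\varepsilon\mathcal E)$. By (5.8),

$$
\mathbb E_0\big[(\Phi(Z)-R_0)\cdot(a-b)\big]\ge c\,\mathcal E .
\tag{5.9}
$$

**Step 5: conclusion.** The bounds on the derivatives of $f$ and $\Theta$ give

$$
\big|f(\Psi(Z))e^{i(\theta+\beta W_1)}-f(\Lambda_0)\eta\big|\le C\varepsilon\big(\sigma(\Lambda_0)^2|Z-z_0|+|Z-z_0|^2\big).
$$

By (5.6), the right side has conditional mean at most $C\varepsilon(\sigma(\Lambda_0)^4+\mathcal E)$. Multiply the last equation of (E) by $a-b$ and apply $\mathbb E_0$. Since $\Pi(a)\cdot(a-b)\ge0$, inequality (5.9) yields (5.1). $\square$

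## 6. A local inequality before time $0$

**Lemma 5.** *Let $s\in[-1,0)$. Let $A\in\mathcal F_s$ be an event of positive probability on which $|a_s|\le\frac12$. Let $\xi$ be $\mathcal F_0$-measurable, with $|\xi|\le\frac12$ and $\mathbb E_s\xi=0$. Write $\xi_t=\mathbb E_t\xi$ and $\mathbb E^A=\mathbb E[\cdot\mid A]$. Then*

$$
\begin{aligned}
&c\,\mathbb E^A\mathcal E+\int_s^0\mathbb E^A\big[(a_t-a_s-\xi_t)\cdot|k(t)|(a_t-a_s)\big]dt\\
&\quad\le\mathbb E^A\big[f(\Lambda_0)\,\eta\cdot(a-a_s-\xi)\big]+C\varepsilon\,\mathbb E^A\sigma(\Lambda_0)^4\\
&\qquad+C\varepsilon|s|\int_s^0\mathbb E^A\big[|a_t-a_s|^2+|\xi_t|^2+|r_t-r_s|^2\big]dt .
\end{aligned}
\tag{6.1}
$$

*Proof.* By Lemma 3 and $k(0)=0$, for $t\le0$ we have

$$
-Y_t=|k(t)|a_t-\mathbb E_tY_0+\varepsilon\,\mathbb E_t\int_t^0r_{t'}\,dt' .
$$

Put $\Gamma_t=a_t-a_s-\xi_t$, which is a martingale on $[s,0]$ with $\Gamma_s=0$. Since $R_0=R_s-\int_s^0Y_t\,dt$,

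$$
\mathbb E^A[R_0\cdot\Gamma_0]=\int_s^0\mathbb E^A\Big[\Gamma_t\cdot\Big(|k(t)|(a_t-a_s)-Y_0+\varepsilon\int_t^0(r_{t'}-r_s)\,dt'\Big)\Big]dt .
$$

Using $|Y_0|\le C\varepsilon\mathcal E^{1/2}$, the last two terms contribute at most

$$C\varepsilon\,\mathbb E^A\Big[\mathcal E+|s|\int_s^0\big(|\Gamma_t|^2+|r_t-r_s|^2\big)dt\Big]$$

in absolute value. Now apply (5.1) on $A$ with $b=a_s+\xi$. $\square$

## 7. Proof of part (a)

### The forcing must vanish

**Proposition 6.** *For a suitable choice of $L$, $h_*$ and $\varepsilon$, every equilibrium satisfies $\Lambda_0\le0$ almost surely.*

*Proof.* Suppose that $\lambda^*=\operatorname{ess\,sup}\Lambda_0>0$. Set

$$
\delta=L\sigma(\lambda^*)^2,\qquad s=-\delta,\qquad f^*=f(\lambda^*)=L^{-3/2}\delta^{3/2}.
$$

Note that $0<\delta\le L\varepsilon^2\min(1,\lambda^*)$. Since $\Lambda$ is Lipschitz, there is a constant $C_2$ with $|\mathbb E_t\Lambda_0-\Lambda_0|\le C_2|t|$. Put $\lambda=\lambda^*-(C_2+1)\delta$, which is positive for small $\varepsilon$. Define

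$$
\tau=\inf\{t\in[-1,0]:\mathbb E_t\Lambda_0\ge\lambda\},\qquad A^0=\{\tau\le s\}.
$$

The event $A^0$ contains $\{\Lambda_0>\lambda^*-\delta\}$, so it has positive probability.

**Step 1: $a$ is small on $A^0$.** Let $\kappa(t)=\int_t^0e^{72\nu t'}dt'$, which is comparable to $|t|$. By Lemma 3,

$$
\mathbb E_t\Lambda_0=\Lambda_t+\kappa(t)H_t+O(\varepsilon\kappa(t)^2).
\tag{7.1}
$$

On $A^0$, for almost every $t<\tau$, it follows that

$$
\frac d{dt}\,\frac{\Lambda_t-\lambda}{\kappa(t)}=\frac{e^{72\nu t}}{\kappa(t)^2}\big(\kappa(t)H_t+\Lambda_t-\lambda\big)\le C\varepsilon .
$$

The quotient is at most $C\varepsilon$ at $t=-1$, so it is at most $C\varepsilon$ at $t=\tau$. Since $\mathbb E_\tau\Lambda_0\ge\lambda$, equation (7.1) gives $H_\tau\ge-C\varepsilon$ on $A^0$. By (4.3), also $h_\tau\ge-C\varepsilon$ there. Optional stopping yields

$$
\mathbb E\big[|a|^2\,\big|\,A^0\big]\le h_*+C\varepsilon\le2h_*,\qquad \mathbb E\big[\lambda^*-\Lambda_0\,\big|\,A^0\big]\le C\delta .
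$$

Let $A=A^0\cap\{|a_s|\le\frac12\}\in\mathcal F_s$. Chebyshev's inequality gives $\mathbb P(A\mid A^0)\ge1-8h_*\ge\frac12$. Hence

$$
\mathbb E^A|a|^2\le4h_*,\qquad \mathbb E^A[\lambda^*-\Lambda_0]\le C\delta .
\tag{7.2}
$$

**Step 2: a test variable at scale $\delta$.** Define

$$
\bar\eta=e^{i(\Theta(z_s)+\beta W_1)},\qquad \xi=\tfrac i2\operatorname{sgn}(W_0-W_s)\,e^{i(\Theta(z_s)+\beta W_s)} .
$$

This $\xi$ is admissible in Lemma 5. Since $\delta$ is small,

$$
\mathbb E^A[\bar\eta\cdot\xi]=\tfrac12e^{-\beta^2/2}\,\mathbb E\sin(\beta|W_0-W_s|)\ge c\,\delta^{1/2}.
$$

We have $|\eta-\bar\eta|\le C\varepsilon\delta$ and $0\le f^*-f(\Lambda_0)\le C\varepsilon\delta(\lambda^*-\Lambda_0)$. By (7.2),

$$\mathbb E^A|f(\Lambda_0)\eta-f^*\bar\eta|\le C\varepsilon\delta^2 .$$

The integral on the left of (6.1) is at least $-C\delta^2\sqrt{h_*}$, again by (7.2). The last two terms on the right of (6.1) are at most $C\varepsilon\delta^2$. Therefore

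$$
c\,\mathbb E^A\mathcal E+cf^*\delta^{1/2}\le f^*\,\mathbb E^A[\bar\eta\cdot(a-a_s)]+C\delta^2\big(\sqrt{h_*}+\varepsilon\big).
\tag{7.3}
$$

**Step 3: the covariance on the right.** On $[s,1]$, the martingale $\bar\eta_t=\mathbb E_t\bar\eta$ satisfies $\mathbb E^A|\bar\eta_t-\bar\eta_{t'}|^2\le C|t-t'|$. Split the covariance into martingale increments over $[s,\delta]$ and over the intervals $[t_n,t_{n+1}]$, where $t_n=\min(2^n\delta,1)$ and $n\ge0$.

The first interval contributes at most $C\sqrt{\delta h_*}$. For the others, $t\mapsto\mathbb E^A|a-a_t|^2$ is nonincreasing, so

$$\mathbb E^A|a-a_{t_n}|^2\le2t_n^{-2}\,\mathbb E^A\mathcal E .$$

Thus $[t_n,t_{n+1}]$ contributes at most $Ct_n^{-1/2}(\mathbb E^A\mathcal E)^{1/2}$. Summing over the $n$ with $t_n<1$,

$$
\mathbb E^A[\bar\eta\cdot(a-a_s)]\le C\sqrt{\delta h_*}+C\delta^{-1/2}(\mathbb E^A\mathcal E)^{1/2}.
$$

Insert this in (7.3). Young's inequality absorbs $\mathbb E^A\mathcal E$ at the cost of $C(f^*)^2/\delta=CL^{-3}\delta^2$. Dividing by $\delta^2$, we get

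$$
cL^{-3/2}\le C\big(L^{-3}+\sqrt{h_*}+\varepsilon\big).
$$

This is false if we choose $L$ large, then $h_*$ small, then $\varepsilon$ small. These choices depend only on $\nu$ and $\beta$. $\square$

### Without forcing, $a_t$ stays small before time $0$

**Proposition 7.** *Every equilibrium satisfies $\mathbb E|a_{0-}|^2\le C\varepsilon$.*

*Proof.* By Proposition 6, $f(\Lambda_0)=\sigma(\Lambda_0)=0$. Taking $b=0$ in (5.1) gives $\mathbb E[R_0\cdot a_0]\le0$. By (4.3), $R_0=\int_{-1}^0|k(t)|a_t\,dt+O(\varepsilon)$. Hence $\int_{-1}^0|t|\,\mathbb E|a_t|^2dt\le C\varepsilon$, and so

$$\mathbb E|a_{-1}|^2\le C\varepsilon .$$

Let $s_n=-2^{-n}$. Apply (6.1) with $s=s_n$, $\xi=0$ and $A=\{|a_{s_n}|\le\frac12\}$, and multiply by $\mathbb P(A)$. The function $t\mapsto\mathbb E[|a_t-a_{s_n}|^2;A]$ is nondecreasing. Restricting the left integral to $[s_{n+1},0]$ and using (4.4), we obtain

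$$
\begin{aligned}
\mathbb E\big[|a_{s_{n+1}}-a_{s_n}|^2;\ |a_{s_n}|\le\tfrac12\big]
&\le C\varepsilon\,2^n\int_{s_n}^0\big(\omega(t)-\omega(s_n)\big)dt\\
&\le C\varepsilon\sum_{j\ge n}2^{n-j}\big(\omega(s_{j+1})-\omega(s_j)\big).
\end{aligned}
$$

The sum of the right sides over $n\ge0$ is at most $C\varepsilon$.

Stop the martingale $(a_{s_n})_n$ when its norm first exceeds $\frac12$. The stopped martingale has second moments at most $C\varepsilon$. It is therefore stopped with probability at most $C\varepsilon$. Since $a$ is bounded, the claim follows. $\square$

### Conclusion

By Proposition 6 and (4.3),

$$0\ge\mathbb E\Lambda_0=\kappa(-1)\big(h_*-\mathbb E|a|^2\big)+O(\varepsilon).$$

Hence $\mathbb E|a|^2\ge h_*-C\varepsilon$.

On $\{|a_0|\le1\}$, take $b=a_0$ in (5.1). This gives $\mathcal E=0$ on that event, so $a=a_0$ there by right-continuity. Since $|a|^2\le8$ everywhere, we have $|a|^2\le8|a_0|^2$ almost surely. By Proposition 7,

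$$
\mathbb E|a_0-a_{0-}|^2=\mathbb E|a_0|^2-\mathbb E|a_{0-}|^2\ge h_*/8-C\varepsilon\ge h_*/10 .
$$

As $a_{0-}=\mathbb E[a\mid\mathcal F_{0-}]$, it follows that $\mathcal F_0\ne\mathcal F_{0-}$. This is impossible in the filtration of $W$.

The equilibrium control is $\alpha_t=-\varepsilon^2v_t'(\tilde X_t)$, which is càdlàg. By (3.3) and (4.2),

$$
\mathbb E|\alpha_0-\alpha_{0-}|^2=\varepsilon^4\,\mathbb E\,m_0\big((v_0'-v_{0-}')^2\big)\ge\varepsilon^4(ch_*-C\varepsilon)>0 .
$$

This proves (a). $\square$

## 8. Proofs of parts (b) and (c)

**Proof of (b).** Consider deterministic unknowns $(\bar a,y^+,y^-,\vartheta)$ in the compact convex set

$$|\bar a|\le\tfrac14,\qquad|y^\pm|\le\sqrt\varepsilon,\qquad|\vartheta|\le C_1 .$$

Put $a^\pm=\bar a\pm(\frac12,0)$ and $p^\pm=(a^\pm,y^\pm,h_*-|a^\pm|^2,\vartheta)$. Let $p$ be $p^+$ or $p^-$ according to the coin revealed at time $0$, and solve (2.1) and (2.3) with $g=\varepsilon^2v^p(1)$.

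By uniqueness in Lemma 1, $v_t=v^p(t)$ for $t\ge0$, and $v_t$ is deterministic for $t<0$. So $m_0$, $z_0$, $R_0$, $\Lambda_0$ and the function $J$ of Section 5 are deterministic. They depend continuously on the unknowns. The expansions (3.5) and (4.3) did not use (E), and they give

$$
R_0=K_-\bar a+O(\sqrt\varepsilon),\qquad J(p^\pm)=y^\pm+O(\varepsilon),\qquad K_-=\int_{-1}^0|k(t)|\,dt .
$$

Hence the continuous map

$$
(\bar a,y^\pm,\vartheta)\longmapsto\big(\bar a-K_-^{-1}R_0,\ \ y^\pm-J(p^\pm),\ \ \Theta(z_0)/\varepsilon\big)
$$

sends the set into itself. At a fixed point, which exists by Brouwer's theorem, we have $R_0=0$, $J(p^\pm)=0$ and $\theta=\Theta(z_0)$.

The right side of (4.1) vanishes. Therefore $Z=z_0$ and $D\Phi(Z)V=J(p)=0$. Also $\Pi(a^\pm)=0$, and

$$\Psi(Z)=\Lambda_0=\kappa(-1)\big(h_*-\tfrac14-|\bar a|^2\big)+O(\varepsilon)<0 .$$

All four equations in (E) hold, so $p$ defines an equilibrium. $\square$

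**Proof of (c).** Suppose that, along a subsequence, the terminal empirical measures $\mu^N$ converge in probability to a $W$-measurable $\mu$. Let $u$ solve (2.1) in the filtration of $W$, with $g=G(\cdot+\beta W_1,\mu)$. Formula (2.2) remains valid for controls that also use the other players' independent noises.

An open-loop deviation by one player moves one atom of $\mu^N$, and so changes $G(\cdot,\mu^N)$ by at most a constant times $1/N$. Moreover, $\mathbb E\|G(\cdot,\mu^N)-G(\cdot,\mu)\|_\infty\to0$. Each player's control $\alpha^i$ is therefore $o(1)$-optimal against $\mu$, uniformly in $i$. By (2.2),

$$
\max_i\,\mathbb E\int_{-1}^1|\alpha^i_t+u_t'(\tilde X^i_t)|^2dt\to0 .
$$

By Gronwall's inequality, each $X_1^i$ is $o(1)$-close in $L^2$ to the optimally controlled state with the same initial point and noises. Those states are i.i.d. conditionally on $W$. By the conditional law of large numbers, $\mu$ is their conditional law. Thus $\mu$ is a strong equilibrium, which contradicts (a). $\square$
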